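\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Dkl}{D_\mathrm{KL}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\title{Certified dimension reduction for all log-concave priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
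Gradient-based dimension reduction replaces the likelihood of a Bayesian inverse problem by a ridge function. It bounds the resulting Kullback--Leibler error by the trailing eigenvalues $\lambda_i$, $i>r$, of a diagnostic matrix. The known bound requires a strongly log-concave prior, up to a bounded perturbation. We prove dimension-free bounds for every log-concave prior. When $k$ random directions are added to the $r$ leading eigenvectors, the expected error is at most $Ck^{-1}(\sum_{i>r}\sqrt{\lambda_i})^2$, up to logarithmic factors. If $\lambda_i\le i^{-\eta}$ with $\eta>2$, we recover the optimal rate of the Gaussian case with no logarithmic loss. A random matrix construction shows that our bound is attained. It also shows that the classical bound $\sum_{i>r}\lambda_i$ fails for log-concave priors by a power of the dimension, whichever subspace is used. We also give bounds that need no random directions.
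\end{abstract}

{\small\textbf{Keywords} dimension reduction, Bayesian inverse problem, log-concave prior, logarithmic Sobolev inequality, random sections.}

\section{Introduction}

In many Bayesian inverse problems the data inform only a few directions of a high-dimensional parameter. The posterior $\dd\nu\propto f\,\dd\mu$ on $\R^d$ is then close to a measure $\dd\nu_r\propto (g\circ P_r)\,\dd\mu$, where $\mu$ is the prior, $f$ is the likelihood and $P_r$ is a projector of rank $r\ll d$. Zahm, Cui, Law, Spantini and Marzouk \cite{ZCLSM} made this quantitative by means of the matrix
\[
 H=\int(\nabla\log f)(\nabla\log f)^T\dd\nu .
\]
Suppose that $\mu$ has density proportional to $e^{-V-\Psi}$, with $\nabla^2V\succeq\Gamma\succ0$ and $\exp(\sup\Psi-\inf\Psi)\le\kappa$. They prove a subspace logarithmic Sobolev inequality. It implies that the leading eigenvectors of the pencil $(H,\Gamma)$ yield an approximation $\nu_r^*$ with
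\begin{equation}\label{eq:old}
 \Dkl(\nu\|\nu_r^*)\le\frac\kappa2\sum_{i>r}\lambda_i(H,\Gamma).
\end{equation}

The hypothesis forces Gaussian tails. It excludes the Laplace prior, and with it the usual sparsity-promoting priors; weakening it is left as an open problem in \cite{ZCLSM}. Later work has extended \eqref{eq:old} to other divergences \cite{CT,LMZ} and sharpened it for Gaussian priors \cite{LCLMZ}. Priors with heavier tails have been treated by a nonlinear change of variables \cite{CTZ}, by allowing only coordinate subspaces \cite{FDUZ}, or with dimension-dependent constants \cite{TWW}.

The Kannan--Lov\'asz--Simonovits (KLS) conjecture has recently been proved \cite{BKL,BK}: the Poincar\'e constant of a log-concave measure is comparable to the norm of its covariance $\Sigma$. One might therefore expect \eqref{eq:old} to hold for every log-concave prior, with $\Gamma=\Sigma^{-1}$ and perhaps some logarithmic factors. The relevant constants, however, are those of the \emph{conditional} measures of $\mu$, whose covariances are controlled by $\Sigma$ only on average.

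\subsection{Contribution}

We show that this expectation is false, and we find a bound that replaces it. Let $\mu$ be any log-concave prior and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $(H,\Sigma^{-1})$. Put
\begin{equation}\label{eq:Sp}
 S_p=\Big(\sum_{i>r}\lambda_i^p\Big)^{1/p},
 \qquad
 \chi=\frac{\|f\|_{L^2(\mu)}}{\|f\|_{L^1(\mu)}} .
\end{equation}
Our main result (Theorem \ref{thm:random} and Corollary \ref{cor:main}) is that the $r$ leading eigenvectors, together with $k$ random directions of explicit law, give an approximation $\nu^*_{r,k}$ such that
\begin{equation}\label{eq:new}
 \E\Dkl(\nu\|\nu_{r,k}^*)\le\frac Ck\,\big(S_{1/2}+t^2S_1\big)+\chi e^{-t}
 \qquad\text{for all }t\ge1 .
\end{equation}
Throughout, $C$ and $c$ denote positive absolute constants. The inequality behind \eqref{eq:new} has explicit constants and an elementary proof, and it tolerates some negative curvature of $V$. Without random directions we obtain the bounds $C(tS_{2/3}+t^2S_1)$ and $Ct(r+t)^2S_1$, with the same remainder. None of these bounds involves $d$.

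Theorem \ref{thm:sharp} shows that \eqref{eq:new} is attained up to a constant and that its exponent $1/2$ is optimal. It provides a log-concave prior and a likelihood with values in $[1,9]$ for which $S_1\le Cd^{-c}$, although every projector of rank $r+k$ has error at least $c$.

Section \ref{sec:upper} states the upper bounds and Section \ref{sec:sharp} the lower bound. Section \ref{sec:alt} relates them to earlier work, and Section \ref{sec:conc} lists what we could not settle. The proofs are in Section \ref{sec:app}.

\section{Dimension reduction without uniform convexity}\label{sec:upper}

\subsection{Optimal profile and conditional entropy}

The prior $\mu$ has Lebesgue density $e^{-V}$, where $V$ may take the value $+\infty$. It is log-concave if $V$ is convex. Test functions $h$ belong to $L^4(\mu)$ and are continuously differentiable on the interior of $\mathrm{supp}(\mu)$. The likelihood is positive and continuously differentiable there, and $H$ and $\chi$ are finite. Every bounded likelihood has $\chi<\infty$.

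For a finite measure $\pi$ and a linear map $M$ on $\R^d$, define
\[
 \cE_\pi(h|M)=\int h^2\log\frac{h^2}{\E_\pi(h^2|\sigma(M))}\,\dd\pi .
\]
This depends on $M$ only through $\Ker M$. Among the measures proportional to $(g\circ M)\mu$, the divergence from $\nu$ is minimized by $\dd\nu_M^*\propto\E_\mu(f|\sigma(M))\,\dd\mu$; see \cite[\S2.1]{ZCLSM}. Write $\|x\|_\Gamma^2=x^T\Gamma x$ and $\cR_\Gamma(P_r,H)=\trace\big(\Gamma^{-1}(I_d-P_r^T)H(I_d-P_r)\big)$. The choice $h^2=f/\int f\dd\mu$ gives
\begin{equation}\label{eq:dict}
 \cE_\mu(h|M)=\Dkl(\nu\|\nu_M^*),\quad
 \int\|(I_d-P_r^T)\nabla h\|_{\Gamma^{-1}}^2\dd\mu=\tfrac14\cR_\Gamma(P_r,H),\quad
 \|h\|_{L^4(\mu)}^2=\chi .
\end{equation}

\subsection{Two subspace inequalities}

In the next two theorems $\Gamma\succ0$ is \emph{arbitrary}. It need not be related to the curvature of $V$.

\begin{theorem}[Subspace inequality with random directions]\label{thm:random}
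Let $m\in\R^d$, $R>0$, $k\ge1$ and $\cB=\{x:\|x-m\|_\Gamma\le R\}$. Suppose that $V+\frac{k}{64R^2}\|\cdot\|_\Gamma^2$ is convex on $\cB$. Let $G\in\R^{k\times d}$ have independent rows with law $\mathcal N(0,\Gamma)$. Then, for every projector $P_r$ and every $h$,
\[
 \E\,\cE_\mu\big(h\,|\,(P_r,G)\big)\le\frac{64R^2}{k}\int\|(I_d-P_r^T)\nabla h\|_{\Gamma^{-1}}^2\dd\mu
 +\big(3\mu(\cB^c)^{1/4}+2e^{-k/8}\big)\|h\|_{L^4(\mu)}^2 .
\]
If $\mu$ is log-concave, the hypothesis holds for all $k$ and the term $2e^{-k/8}$ can be omitted.
\end{theorem}

Conditioning on $(P_rx,Gx)$ is the same as conditioning on a projector of rank at most $r+k$, so the approximation is still a ridge function. The idea of the proof (Section \ref{proof:random}) is to erase each measurement $g_j^Tx$ with a probability that decreases with its size. The event that a measurement was erased has a likelihood that is strongly log-concave on $\cB$, and this supplies the curvature that the prior lacks.

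\begin{theorem}[Subspace inequality without random directions]\label{thm:shell}
Let $\mu$ be log-concave. For $m\in\R^d$, $b\in\R$ and $s>0$, let $\delta=\mu\{x:|\,\|x-m\|_\Gamma^2-b\,|>s\}$. Then, for every projector $P_r$ and every $h$,
\[
 \cE_\mu(h|P_r)\le7s\int\|(I_d-P_r^T)\nabla h\|_{\Gamma^{-1}}^2\dd\mu+4\delta^{1/4}\|h\|_{L^4(\mu)}^2 .
\]
\end{theorem}

The proof is in Section \ref{proof:shell}. By \eqref{eq:dict}, both theorems bound the posterior error by the reconstruction error of \cite{ZCLSM}. For example, every log-concave prior satisfies
\begin{equation}\label{eq:explicit}
 \E\Dkl\big(\nu\|\nu^*_{(P_r,G)}\big)\le\frac{16R^2}{k}\,\cR_\Gamma(P_r,H)+3\chi\,\mu(\cB^c)^{1/4}.
\end{equation}

\begin{example}[Uniform prior]
If $\mu$ is uniform on a convex body contained in a Euclidean ball of radius $R$, then \eqref{eq:explicit} holds with $\Gamma=I_d$ and no remainder. The constant in \cite[\S2.2]{ZCLSM} is of order $R^2$. The random directions reduce it by a factor of order $k$.
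\end{example}

\begin{remark}[Bounded perturbations]
Suppose that $\dd\mu\propto e^{-\Psi}\dd\mu_0$, with $\exp(\sup\Psi-\inf\Psi)\le\kappa$ and $\mu_0$ as in either theorem. Formula \eqref{eq:var} below gives $\cE_\mu\le(\sup\frac{\dd\mu}{\dd\mu_0})\cE_{\mu_0}$. The theorem therefore holds for $\mu$, with the right-hand side multiplied by $\kappa$ and the exceptional probabilities computed under $\mu_0$. In particular, all priors of \cite{ZCLSM} are covered.
\end{remark}

\subsection{A controlled approximation}

We now optimize over $\Gamma$. Let $\mu$ be log-concave with mean $m$ and covariance $\Sigma$. Let $Hv_i=\lambda_i\Sigma^{-1}v_i$, where the $v_i$ are $\Sigma^{-1}$-orthonormal and the $\lambda_i$ are nonincreasing. Put $P_r=\sum_{i\le r}v_iv_i^T\Sigma^{-1}$ and $\nu_r^*=\nu^*_{P_r}$. Given $t\ge1$, define
\begin{equation}\label{eq:Gamma}
 \Gamma=\sum_{i=1}^d\gamma_i\,\Sigma^{-1}v_iv_i^T\Sigma^{-1},\qquad
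 \gamma_i^{-1}=\begin{cases}(S_{1/2}/\lambda_i)^{1/2}+t^2&\text{if }i>r\text{ and }\lambda_i>0,\\ d\,t^2&\text{otherwise.}\end{cases}
\end{equation}
Draw $G$ as in Theorem \ref{thm:random} and put $\nu^*_{r,k}=\nu^*_{(P_r,G)}$.

\begin{corollary}\label{cor:main}
For every log-concave prior and all $0\le r<d$, $k\ge1$ and $t\ge1$,
\begin{align}
 \E\Dkl(\nu\|\nu_{r,k}^*)&\le Ck^{-1}\big(S_{1/2}+t^2S_1\big)+\chi e^{-t},\label{eq:i}\\
 \Dkl(\nu\|\nu_r^*)&\le C\big(tS_{2/3}+t^2S_1\big)+\chi e^{-t},\label{eq:ii}\\
 \Dkl(\nu\|\nu_r^*)&\le Ct(r+t)^2S_1+\chi e^{-t}.\label{eq:iii}
\end{align}
\end{corollary}

The proof is in Section \ref{proof:main}. Only \eqref{eq:ii} and \eqref{eq:iii} use the KLS theorem. The quantity $\chi$ enters logarithmically: the choice $t=\log(e+k\chi/S_1)$ absorbs the remainder into the main term.

Suppose that $\lambda_i\le i^{-\eta}$ with $\eta>2$. Taking $k=r$ and $t=\sqrt r$ in \eqref{eq:i} gives a projector of rank at most $2r$ with
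\begin{equation}\label{eq:rate}
 \E\Dkl(\nu\|\nu^*_{r,r})\le C_\eta\,r^{1-\eta}+\chi e^{-\sqrt r}.
\end{equation}
This rate cannot be improved even for a Gaussian prior. In the Gaussian example of \cite[\S2.3]{ZCLSM}, take $\alpha_i=i^{-\eta/2}$ and $d\ge4r$. Then $\lambda_i\le i^{-\eta}$, $\chi$ is bounded, and the best error at rank $2r$ is of order $r^{1-\eta}$.

\subsection{An illustrative example}\label{sec:laplace}

The power $t^2$ in \eqref{eq:ii} is optimal. We use the diagonal sections considered in \cite{TWW}. Let $\mu$ be the product Laplace distribution on $\R^2$. In the coordinates $y=x_1+x_2$ and $z=x_1-x_2$, it has density $\frac18e^{-\max(|y|,|z|)}$ and covariance $4I_2$. Fix a smooth function $\psi\ge0$ supported in $[0,1]$ with maximum $1$. For large $T$ and $a\ge1$, let
\[
 f=1+a\,\psi(y-T)\big(2+\cos(z/T)\big),\qquad p=aTe^{-T}\Big/\int f\dd\mu .
\]
The strip $T\le y\le T+1$ has prior mass of order $Te^{-T}$. The matrix $H$ is diagonal by symmetry, with $H_{yy}\ge cp$ and $H_{zz}\le Cp/T^2$. Hence $P_1$ retains $y$, and $S_{2/3}=S_1\le Cp/T^2$.

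On the strip, the conditional density of $z/T$ is bounded below on $[-1,1]$. Where $\psi\ge\frac12$, the conditional entropy of $f$ is therefore at least $\Var(f|y)/(2\sup f)\ge ca$. It follows that $\Dkl(\nu\|\nu_1^*)\ge cp\ge cT^2S_1$.

For $a=1$ we have $\chi\le4$, and the remainder in \eqref{eq:ii} is negligible at $t=T$. So $t^2$ cannot be replaced by $o(t^2)$. For $a=e^T$ the error is at least $c$ while $S_1\to0$. So the dependence on $\chi$ cannot be removed from \eqref{eq:ii}.

\section{Sharpness of the bounds}\label{sec:sharp}

The previous example loses only logarithms. The next result shows that in high dimension the loss in \eqref{eq:old} is polynomial.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $\varepsilon>0$ with the following property. For large $n$, put $r=n(n+1)/2$ and $d=r+n$. There is a log-concave prior on $\R^d$ such that, for every integer $k\in[n^{1-\varepsilon},n/8]$, some smooth likelihood with $1\le f\le9$ satisfies
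\[
 S_1\le Ck/n
 \qquad\text{and}\qquad
 \Dkl(\nu\|\nu_P^*)\ge c\quad\text{for every projector $P$ of rank at most $r+k$.}
\]
The total variation distance between $\nu$ and $\nu_P^*$ is also at least $c$.
\end{theorem}

Here $\chi\le9$. There are $n$ trailing eigenvalues, so $S_p\le n^{1/p-1}S_1$ for $p\le1$. This has three consequences.
\begin{enumerate}
\item We have $S_{1/2}/k\le C$. Thus \eqref{eq:i} is attained up to a constant, and no other choice of $r+k$ directions does better.
\item For $k=\lceil n^{1-\varepsilon}\rceil$ and $\frac12<p\le1$, the quantity $k^{1-1/p}S_p\le C(k/n)^{2-1/p}$ tends to zero polynomially. It cannot replace $S_{1/2}/k$ in \eqref{eq:i}, even when multiplied by powers of $t$ and $\log d$.
\item For the same $k$ we have $S_1\le Cd^{-\varepsilon/2}$. So \eqref{eq:old} with $\Gamma=\Sigma^{-1}$ fails for log-concave priors by a power of $d$, and so does its Hellinger analogue. Some power of $r$ is necessary in \eqref{eq:iii}.
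\end{enumerate}

The prior is the law of a pair $(A,z)$, where $A$ is a symmetric $n\times n$ matrix whose eigenvalues accumulate at zero. Given $A$, the vector $z$ is nearly Gaussian with covariance $(A+n^{-1/2}I_n)^{-\alpha}$, for a small $\alpha>0$. A typical section is then very long in a random direction, while the covariance of $z$ stays bounded. The difficulty is to make the pair \emph{jointly} log-concave. This is possible because the potential that confines the eigenvalues is most convex at the edge of the spectrum. The proof is in Section \ref{proof:sharp}.

\section{Alternative approaches and related ideas}\label{sec:alt}

\subsection{Other certificates}

Cui and Tong \cite{CT} and Li, Marzouk and Zahm \cite{LMZ} assume a Poincar\'e or $\phi$-Sobolev inequality that holds uniformly over the sections of the prior. For the Laplace prior no such uniform constant exists, as Section \ref{sec:laplace} shows. The dimensional inequalities of \cite{LCLMZ} are sharper than \eqref{eq:old} for Gaussian priors, and we do not improve on them in that case.

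Prior normalization \cite{CTZ} maps the prior to a Gaussian. It requires such a map, and its features are nonlinear in the original parameter. Coordinate selection \cite{FDUZ} gives a Hellinger bound for the product Laplace prior and coordinate subspaces.

The closest earlier result for general log-concave measures and general subspaces is due to Teixeira Parente, Wallin and Wohlmuth \cite{TWW}. They observed that conditional Poincar\'e constants can be unbounded. For functions with bounded gradient, they bound the mean squared error by a power less than one of the trailing trace, with a constant that grows with $d-r$. Corollary \ref{cor:main} is dimension-free, controls the Kullback--Leibler divergence, and needs no uniform bound on the gradient.

\subsection{Ideas from convex geometry}

Inequalities with an additive remainder are known as weak logarithmic Sobolev inequalities \cite{CGG}. Creating curvature by random observations is the principle of Eldan's stochastic localization \cite{Eldan}; see also \cite{CE,KL}. The erasure argument for Theorem \ref{thm:random} achieves this with $k$ exact linear measurements, as a ridge approximation requires. Theorem \ref{thm:shell} adapts to conditional entropy an idea of Bobkov \cite{Bobkov}, who used localization to bound the Poincar\'e constant by the width of a thin shell. The proof of Lemma \ref{lem:gas} follows the usual energy method for Coulomb gases, as in \cite{MM}.

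\section{Conclusion}\label{sec:conc}

The diagnostic matrix $H$ certifies dimension reduction for every log-concave prior, with constants that do not depend on the ambient dimension. The sum of the trailing eigenvalues is not a valid certificate in this generality. With $k$ additional directions, the quantity $S_{1/2}/k$ is valid up to logarithmic factors, and it is attained.

Some questions remain open. We do not know whether the rate \eqref{eq:rate} persists for $1<\eta\le2$. Theorem \ref{thm:sharp} does not decide this, since it has $k\ll r$ and very large leading eigenvalues. Without random directions, the best exponent $p$ for $S_p$ in \eqref{eq:ii} lies in $[2/3,1/(1+\varepsilon)]$, and the best power of $r$ in \eqref{eq:iii} lies in $[\varepsilon/2,2]$. We have determined neither, and we do not claim that the powers of $t$ in \eqref{eq:i} and \eqref{eq:iii} are optimal.

\section{Appendices}\label{sec:app}

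\subsection{Preliminaries}

For a finite measure $\pi$, let $\Ent_\pi(u)=\int u\log(u/\bar u)\,\dd\pi$, where $\bar u$ is the $\pi$-average of $u\ge0$. Let $\pi_x^M$ be the conditional probability of $\pi$ on the section $x+\Ker M$. It does not change when $\pi$ is multiplied by a function of $Mx$. With $\Phi(u,g)=u\log(u/g)-u+g\ge0$,
\begin{equation}\label{eq:var}
 \cE_\pi(h|M)=\int\Ent_{\pi_x^M}(h^2)\,\pi(\dd x)=\min_g\int\Phi(h^2,g)\,\dd\pi .
\end{equation}
The minimum is over nonnegative functions $g$ of $Mx$, and it is attained at the conditional expectation of $h^2$.

We write $|\nabla_\perp h|=\|(I_d-P_r^T)\nabla h\|_{\Gamma^{-1}}$. For $w\in\Ker P_r$ we have $|w^T\nabla h|\le\|w\|_\Gamma|\nabla_\perp h|$. We use four known results.

\begin{itemize}
\item[(F1)] \emph{Bakry--\'Emery and Holley--Stroock} \cite{BGL,BL}. Let $\pi\propto e^{-W}$ live on a convex subset of an affine subspace of $x+\Ker P_r$. If $W-\frac\theta2\|\cdot\|_\Gamma^2$ is convex and $\theta>0$, then $\Ent_\pi(h^2)\le\frac2\theta\int|\nabla_\perp h|^2\dd\pi$. If $W$ is convex and $\pi$ lives in a ball $\|x-m\|_\Gamma\le R$, the same holds with constant $eR^2$. (Perturb $W$ by $\|x-m\|_\Gamma^2/R^2$.)
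\item[(F2)] \emph{Paouris' inequality} \cite{Paouris,ALLOPT}. If $Y$ is centered and log-concave with covariance $Q$, then $(\E|Y|^p)^{1/p}\le C(\sqrt{\trace Q}+p\sqrt{\|Q\|})$ for $p\ge1$.
\item[(F3)] \emph{The KLS theorem} \cite[Theorem 1.1]{BKL}, \cite{BK}. A log-concave probability $\pi$ with covariance $Q$ satisfies $\Var_\pi(h)\le C\|Q\|\int|\nabla h|^2\dd\pi$.
\item[(F4)] \emph{Needle decomposition} \cite[Theorem 1.2]{Klartag}. Let $\pi$ be a log-concave probability, and suppose that $\int u\,\dd\pi=0$ and $\int|u|(1+|x|)\dd\pi<\infty$. Then $\pi$ is a mixture of probabilities $\pi_\omega$, each a point mass or a log-concave measure on a line, with $\int u\,\dd\pi_\omega=0$. (Apply the cited theorem to Lebesgue measure on the interior of the support and to $u$ times the density of $\pi$.)
\end{itemize}

\begin{lemma}\label{lem:trunc}
Let $\pi$ be a probability, $J$ a measurable set and $u\in L^2(\pi)$ nonnegative. Then
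\begin{gather}
 \Ent_\pi(u)\le2\|u\|_1\log\frac{\|u\|_2}{\|u\|_1}\le2\sqrt{\|u\|_1\|u\|_2}\le2\|u\|_2,\label{eq:crude}\\
 \Ent_\pi(u)\le\Ent_{1_J\pi}(u)+3\pi(J^c)^{1/4}\|u\|_2.\label{eq:trunc}
\end{gather}
\end{lemma}

\begin{proof}
Jensen's inequality under $u\pi/\|u\|_1$ and the bound $\log x\le\sqrt x$ give \eqref{eq:crude}. Entropy is convex and homogeneous, so $\Ent_\pi(u)\le\Ent_\pi(u1_J)+\Ent_\pi(u1_{J^c})$. By \eqref{eq:crude} and Cauchy--Schwarz, the second term is at most $2\pi(J^c)^{1/4}\|u\|_2$. With $p=\pi(J)$, the first term equals $\Ent_{1_J\pi}(u)+\log(1/p)\int_Ju\,\dd\pi$. Finally $\int_Ju\,\dd\pi\le\sqrt p\,\|u\|_2$ and $\sqrt p\log(1/p)\le1-p$.
\end{proof}

If $\pi$ is a mixture of probabilities $\pi_\omega$, Cauchy--Schwarz and Jensen's inequality give
\begin{equation}\label{eq:avg}
 \E_\omega\big[\pi_\omega(J^c)^{1/4}\|u\|_{L^2(\pi_\omega)}\big]\le\pi(J^c)^{1/4}\|u\|_{L^2(\pi)} .
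\end{equation}

\subsection{Proof of Theorem \ref{thm:random}}\label{proof:random}

Take $m=0$ and put $M=(P_r,G)$ and $\pi=1_\cB\mu$. Applying \eqref{eq:trunc} on each section and then \eqref{eq:avg}, we get
\[
 \cE_\mu(h|M)\le\cE_\pi(h|M)+3\mu(\cB^c)^{1/4}\|h\|_{L^4(\mu)}^2 .
\]
It remains to bound $\E\,\cE_\pi(h|M)$. Let $g_1^T,\dots,g_k^T$ be the rows of $G$, and set
\[
 e_j(x)=\exp\Big(-\frac{(g_j^Tx)^2}{6R^2}\Big),\qquad
 q(x)=\E\,e_j(x)=\Big(1+\frac{\|x\|_\Gamma^2}{3R^2}\Big)^{-1/2}.
\]
On $\cB$ we have $q\ge\sqrt3/2$ and
\begin{equation}\label{eq:curv}
 \nabla^2(-\log q)\succeq\frac{3R^2-\|x\|_\Gamma^2}{(3R^2+\|x\|_\Gamma^2)^2}\,\Gamma\succeq\frac{\Gamma}{8R^2}.
\end{equation}

For a set $I\subset\{1,\dots,k\}$ of erased indices, let
\[
 \tilde w_I=\prod_{j\notin I}(1-e_j),\qquad w_I=\tilde w_I\prod_{j\in I}e_j,\qquad M_I=\big(P_r,(g_j^T)_{j\notin I}\big).
\]
The weights $w_I$ are functions of $Mx$ and sum to one. By \eqref{eq:var}, $\cE_\pi(h|M)=\sum_I\cE_{w_I\pi}(h|M)$. The weight $w_*=\sum_{|I|<k/2}w_I$ has expectation $\Prob(\mathrm{Bin}(k,q(x))<k/2)$ at the point $x$. Hoeffding's inequality therefore gives $\E\,w_*\le e^{-k/4}$ on $\cB$.

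Fix $I$, and let $u_I$ be the conditional expectation of $h^2$ given $M_Ix$ under $q^{|I|}\pi$. It is a function of $Mx$, and it does not involve the vectors $g_j$ with $j\in I$. Let $\E_I$ denote expectation over these vectors. Using \eqref{eq:var} twice, and the fact that $\tilde w_I$ is a function of $M_Ix$, we obtain
\[
 \E_I\,\cE_{w_I\pi}(h|M)\le\E_I\int\Phi(h^2,u_I)\,w_I\,\dd\pi
 =\int\Phi(h^2,u_I)\,\tilde w_I\,q^{|I|}\dd\pi
 =\cE_{\tilde w_Iq^{|I|}\pi}(h|M_I).
\]
On the sections of $M_I$, the conditional measures of $\tilde w_Iq^{|I|}\pi$ live in $\cB$ and have potential $V-|I|\log q$. Whenever (F1) applies to them with a constant $c_I$, taking the remaining expectation gives
\begin{equation}\label{eq:perI}
 \E\,\cE_{w_I\pi}(h|M)\le c_I\int|\nabla_\perp h|^2\,(\E\,w_I)\,\dd\pi .
\end{equation}

Suppose first that $V$ is convex. By \eqref{eq:curv} we may take $c_I=32R^2/k$ when $|I|\ge k/2$, and $c_I=eR^2$ otherwise. Summing \eqref{eq:perI} over $I$ gives the constant $32R^2/k+eR^2e^{-k/4}\le36R^2/k$.

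In the general case, for $|I|\ge k/2$ we may take $\theta=\frac k{16R^2}-\frac k{32R^2}$ in (F1), so that $c_I=64R^2/k$. By \eqref{eq:crude} and Cauchy--Schwarz, the other sets $I$ contribute
\[
 \E\int w_*(x)\Ent_{\pi_x^M}(h^2)\,\pi(\dd x)\le2\Big(\E\int w_*\,\dd\pi\Big)^{1/2}\|h\|_{L^4(\mu)}^2\le2e^{-k/8}\|h\|_{L^4(\mu)}^2 .\qquad\square
\]

\subsection{Proof of Theorem \ref{thm:shell}}\label{proof:shell}

Let $\mathcal S=\{x:|\,\|x-m\|_\Gamma^2-b\,|\le s\}$. On almost every section of $P_r$, apply (F4) to $h^2$ minus its conditional mean. The entropy of $h^2$ on the section is then the average of its entropies on the needles. Point masses contribute zero. By \eqref{eq:avg}, used first for the needles and then for the sections, it suffices to prove that
\begin{equation}\label{eq:needle}
 \Ent_\pi(h^2)\le7s\int|\nabla_\perp h|^2\dd\pi+4\pi(\mathcal S^c)^{1/4}\|h\|_{L^4(\pi)}^2
\end{equation}
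for every log-concave probability $\pi$ on a line parallel to $\Ker P_r$.

Parametrize the line by $\Gamma$-arclength $\tau$, with the origin chosen so that $\|x-m\|_\Gamma^2=\tau^2+\text{const}$. If the line misses $\mathcal S$, then \eqref{eq:needle} follows from \eqref{eq:crude}. Otherwise it meets $\mathcal S$ in a set $\{\tau_1\le|\tau|\le\tau_2\}$ with $\tau_1\ge0$ and $\tau_2^2-\tau_1^2\le2s$. We claim that there is an interval $J$ with $|J|\le3\sqrt s$ and $\pi(J^c)\le2\pi(\mathcal S^c)$.

If $\tau_2\ge3\tau_1$, then $\tau_2^2\le9s/4$ and we take $J=[-\tau_2,\tau_2]$. Otherwise the set consists of two intervals of length at most $\sqrt{2s}$, each shorter than the gap between them. Since the density of $\pi$ is unimodal, the gap has at least the mass of the lighter interval. We then take $J$ to be the heavier interval.

Now apply \eqref{eq:trunc}, and apply (F1) on $J$ with $R=|J|/2$. This gives \eqref{eq:needle}, because $9e/4<7$ and $3\cdot2^{1/4}<4$. \hfill$\square$

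\subsection{Proof of Corollary \ref{cor:main}}\label{proof:main}

Under $\mu$, the coordinates $\xi_i=v_i^T\Sigma^{-1}(x-m)$ form a centered log-concave vector with identity covariance. For any positive weights $\gamma_i$ in the first formula of \eqref{eq:Gamma},
\[
 \phi:=\|x-m\|_\Gamma^2=\sum_i\gamma_i\xi_i^2,\qquad \cR_\Gamma(P_r,H)=\sum_{i>r}\lambda_i/\gamma_i .
\]
Put $p=4t+6$, so that $4e^{-p/4}\le e^{-t}$.

\smallskip\noindent\emph{Proof of \eqref{eq:i}.} The weights \eqref{eq:Gamma} satisfy $\sum\gamma_i\le2$, $\max\gamma_i\le t^{-2}$ and $\cR_\Gamma(P_r,H)=S_{1/2}+t^2S_1$. By (F2), $\|\sqrt\phi\|_{L^p(\mu)}\le C$. Markov's inequality gives $\mu(\cB^c)\le e^{-p}$ for an absolute radius $R$, and \eqref{eq:explicit} yields \eqref{eq:i}.

\smallskip\noindent\emph{Proof of \eqref{eq:ii}.} Replace the first case of \eqref{eq:Gamma} by $\gamma_i^{-1}=t(S_{2/3}/\lambda_i)^{1/3}+t^2$. Then $\sum\gamma_i^2\le2t^{-2}$, $\max\gamma_i\le t^{-2}$ and $\cR_\Gamma(P_r,H)=tS_{2/3}+t^2S_1$.

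Let $b$ be a median of $\phi$. Each function $(\phi-b)_\pm^{p/2}$ vanishes with probability at least $\frac12$, so its second moment is at most twice its variance. Applying (F3) in the variables $\xi$, then H\"older's inequality, and then (F2), we find
\[
 \|\phi-b\|_{L^p(\mu)}\le Cp\,\Big\|\Big(\sum_i\gamma_i^2\xi_i^2\Big)^{1/2}\Big\|_{L^p(\mu)}\le Cp\Big(\frac1t+\frac p{t^2}\Big)\le C .
\]
Thus Theorem \ref{thm:shell} applies with an absolute $s$ and $\delta\le e^{-p}$.

\smallskip\noindent\emph{Proof of \eqref{eq:iii}.} Write $\xi=(Y,Z)\in\R^r\times\R^{d-r}$. Let $\rho$ be the density of $Y$, and let $\mu_y$ be the law of $Z$ given $Y=y$. We first show that the covariance of $\mu_Y$ has norm at most $C(r+t)^2$ with probability at least $1-e^{-2t}$. For $r=0$ this is clear, so let $r\ge1$.

Integrating $\rho(\frac{y+y'}2)\ge\sqrt{\rho(y)\rho(y')}$ in $y'$ gives $\|\rho\|_\infty^{1/2}\int\sqrt\rho\le2^r$. By Markov's inequality, the set $\mathcal Y=\{y:\|\rho\|_\infty\le4^re^{4t}\rho(y)\}$ has probability at least $1-e^{-2t}$.

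Fix a unit vector $\theta$. By Pr\'ekopa's theorem, $F(y,s)=\rho(y)\,\mu_y(\theta^Tz\ge s)$ is log-concave in $(y,s)$. Since $F\le\|\rho\|_\infty$,
\[
 F\Big(\frac{y+y'}2,\frac s2\Big)\ge\sqrt{F(y,s)/\|\rho\|_\infty}\;F(y',0).
\]
We integrate in $y'$ and use the one-dimensional bounds $\Prob(\theta^TZ\ge0)\ge1/e$ and $\Prob(\theta^TZ\ge s)\le e^{1-s}$ from \cite[\S5]{LV}. This gives $F(y,s)\le\|\rho\|_\infty4^re^{4-s}$ for $s\ge0$. For $y\in\mathcal Y$ we therefore have $\mu_y(\theta^Tz\ge s)\le e^{3r+4t+4-s}$ for every $\theta$, which proves the covariance bound.

Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent(h^2)\le\Ent((h-\bar h)^2)+2\Var(h)$. Combining it with the first inequality in \eqref{eq:crude} and with $\log x\le t-1+xe^{-t}$, we get
\[
 \Ent_{\mu_y}(h^2)\le2t\Var_{\mu_y}(h)+8e^{-t}\|h\|_{L^4(\mu_y)}^2 .
\]
For $y\in\mathcal Y$ we bound the variance by (F3). For $y\notin\mathcal Y$ we use \eqref{eq:crude} instead. Averaging over $y$ gives
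\[
 \cE_\mu(h|P_r)\le Ct(r+t)^2\int|\nabla_zh|^2\dd\mu+10e^{-t}\|h\|_{L^4(\mu)}^2 .
\]
Replace $t$ by $t+3$ and use \eqref{eq:dict} with $\Gamma=\Sigma^{-1}$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:sharp}}\label{proof:sharp}

We identify $\R^r$ with the real symmetric $n\times n$ matrices, equipped with the Frobenius norm. On $(0,1)$ define
\[
 \varrho(x)=\frac{2\sqrt2}{\pi}\Big(\frac{1-x}x\Big)^{1/4},\qquad U(x)=\int_0^1\log|x-y|\,\varrho(y)\,\dd y .
\]
The function $\varrho$ is the $\mathrm{Beta}(\frac34,\frac54)$ density. Comparing moments shows that its Stieltjes transform is $4\big(1-(1-1/w)^{1/4}\big)$. Taking real parts on $(0,1)$ gives $U'(x)=4-2\sqrt2\,(\frac{1-x}x)^{1/4}$, and hence
\begin{equation}\label{eq:Upp}
 U''(x)\ge2^{-1/2}x^{-5/4}.
\end{equation}
Let $\pi_0$ be the probability with density proportional to $\exp(-n\trace U(A))$ on $\{0\prec A\prec I_n\}$. Put $\beta=n^{-1/2}$ and $B=A+\beta I_n$. Denote the eigenvalues of $A$ and $B$ by $a_i$ and $b_i=a_i+\beta$.

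\begin{lemma}\label{lem:gas}
There is an absolute constant $C_1\ge1$ such that, with $\pi_0$-probability tending to one,
\begin{equation}\label{eq:good}
 \#\{i:b_i\le s\}\le C_1ns^{3/4}\quad\text{for all }s>0,\qquad\text{and}\qquad\min_ib_i\le C_1\beta .
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues have density proportional to $e^{-\mathcal H/2}$ on $(0,1)^n$, where
\[
 \mathcal H=-\sum_{i\ne j}\log|a_i-a_j|+2n\sum_iU(a_i)-n^2\int U\varrho .
\]
Under $\varrho^{\otimes n}$ the mean of $\mathcal H$ is $n\int U\varrho$. Jensen's inequality then gives $\int e^{-\mathcal H/2}\ge e^{-Cn}$. Hence $\mathcal H\le n\log n$ with probability tending to one, and we assume this from now on.

Let $\sigma=\sum_i\delta_{a_i}-n\varrho$ and $\mathsf k(x)=-\frac12\log(x^2+n^{-4})$. Then $\mathsf k\le-\log|\cdot|$, and the difference has $L^2(\R)$ norm $C/n$. Since $\varrho\in L^2$, we get $|\mathsf k*\varrho+U|\le C/n$. We also have $\mathsf k(x)-\mathsf k(0)=\int_0^\infty(\cos\zeta x-1)e^{-\zeta/n^2}\dd\zeta/\zeta$, and $\sigma$ has total mass zero. Therefore
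\[
 \int_0^\infty|\widehat\sigma(\zeta)|^2e^{-\zeta/n^2}\,\frac{\dd\zeta}\zeta=\iint\mathsf k(x-y)\,\sigma(\dd x)\sigma(\dd y)\le\mathcal H+2n\log n+Cn\le Cn\log n .
\]
Let $\varphi_s(x)=s^2/(x^2+s^2)=s\int_0^\infty e^{-s\zeta}\cos(\zeta x)\,\dd\zeta$. By Cauchy--Schwarz, $|\int\varphi_s\dd\sigma|\le C\sqrt{n\log n}$ for all $s\ge\beta$. For $s\in[\beta,1]$, the quantity $n\int\varphi_s\varrho$ is comparable to $ns^{3/4}\ge n^{5/8}$. So $\sum_i\varphi_s(a_i)$ is comparable to $ns^{3/4}$ in this range.

It follows that $\#\{i:a_i\le s\}\le Cns^{3/4}$ for all $s\ge\beta$, which implies the first claim. If $\min a_i>L\beta$ with $L\ge1$, then
\[
 cn\beta^{3/4}\le\sum_i\varphi_\beta(a_i)\le2\beta^2\int_{L\beta}^\infty\frac{\#\{i:a_i\le s\}}{s^3}\,\dd s\le CL^{-5/4}n\beta^{3/4}.
\]
Hence $L\le C$, which is the second claim.
\end{proof}

\paragraph{The prior.}
Fix $K=8C_1$, $\alpha=1/(3200K)$ and $\varepsilon=\alpha/2$. Let $\tilde\mu$ be the law of $(A,z)$, where $A\sim\pi_0$ and $z\,|\,A\sim\mathcal N(0,B^{-\alpha})$. Let $\mathcal T$ be the set of integer powers of two in $[\beta,2]$, and define
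\[
 \mathcal D=\big\{(A,z):\ 0\prec A\prec I_n,\ \ z^T(B+sI_n)^{-1}z<Kns^{-1/4-\alpha}\ \text{ for all }s\in\mathcal T\big\}.
\]
This set is open. It is convex because $(B,z)\mapsto z^TB^{-1}z$ is jointly convex. The prior is $\mu=\tilde\mu(\,\cdot\,|\mathcal D)$.

Given $A$ satisfying \eqref{eq:good}, the quadratic form $z^T(B+sI_n)^{-1}z$ has mean
\[
 \sum_i\frac{b_i^{-\alpha}}{b_i+s}\le\frac34C_1n\int_0^\infty\frac{b^{-1/4-\alpha}}{b+s}\,\dd b\le\frac K2\,ns^{-1/4-\alpha}.
\]
Its variance is at most $2\beta^{-\alpha}s^{-1}$ times its mean. By Chebyshev's inequality, each of the $O(\log n)$ constraints fails with probability $O(n^{-5/8})$. Hence $\tilde\mu(\mathcal D)\to1$, so $\mu$ and $\tilde\mu$ differ by $o(1)$ in total variation.

The constraint with $s=1$ gives $|z|^2\le3Kn$. The measure $\mu$ is invariant under $(A,z)\mapsto(OAO^T,Oz)$ for orthogonal $O$. Therefore the covariance of $z$ is a multiple of the identity, and it is at most $3KI_n$.

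\begin{lemma}\label{lem:convex}
The prior $\mu$ is log-concave.
\end{lemma}

\begin{proof}
Up to a constant, its potential on $\mathcal D$ is
\[
 V=n\trace U(A)-\tfrac\alpha2\log\det B+\tfrac12z^TB^\alpha z .
\]
The middle term is convex. We differentiate the other two along a line $(A+\tau E,z+\tau w)$ at $\tau=0$, in an eigenbasis of $A$.

Let $\omega(x,y)=\min(x,y)^{-1/4}\max(x,y)^{-1}$. By \eqref{eq:Upp}, $U''(x)\ge2^{-1/2}(x+\beta)^{-5/4}$. Together with $4(1-y^{1/4})\ge1-y$, this gives
\begin{equation}\label{eq:pos}
 \frac{\dd^2}{\dd\tau^2}\,n\trace U=n\sum_{i,j}\frac{U'(a_i)-U'(a_j)}{a_i-a_j}E_{ij}^2\ge\frac n2\sum_{i,j}\omega(b_i,b_j)E_{ij}^2 .
\end{equation}

Fix $\xi=B^\alpha z$. Along the line, the last term of $V$ is at least $\xi^T(z+\tau w)-\frac12\xi^T(B+\tau E)^{-\alpha}\xi$, with equality at $\tau=0$. We use the representation $B^{-\alpha}=\frac{\sin\pi\alpha}\pi\int_0^\infty(B+yI_n)^{-1}y^{-\alpha}\dd y$. It shows that the second derivative of the last term is at least $-\sum_jN_j$, where
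\[
 N_j=\sum_{i,l}\xi_iE_{ij}E_{jl}\xi_l\,\Theta(b_i,b_j,b_l),\qquad
 \Theta(x_1,x_2,x_3)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{y^{-\alpha}\,\dd y}{\prod_{p=1}^3(x_p+y)} .
\]
The function $\Theta$ is symmetric. For $x_1\le x_2\le x_3$,
\begin{equation}\label{eq:Theta}
 \Theta(x_1,x_2,x_3)\le\frac1{x_3}\cdot\frac{x_1^{-\alpha}-x_2^{-\alpha}}{x_2-x_1}\le\frac{4\alpha}{x_3\,x_2^{1+\alpha}}\Big(\frac{x_2}{x_1}\Big)^{1/4}.
\end{equation}
The last step uses $y^\alpha-1\le4\alpha(y^{1/4}-1)\le4\alpha y^{1/4}(1-1/y)$ for $y\ge1$.

Fix $j$ and write $b=b_j$. The sets $I_s=\{i:s/2<b_i\le s\}$, $s\in\mathcal T$, partition the indices. On $\mathcal D$ we have $\sum_{i\in I_s}\xi_i^2\le2Kns^{3/4+\alpha}$. Put $e_s^2=\sum_{i\in I_s}\omega(b_i,b)E_{ij}^2$. For $i\in I_s$ and $l\in I_{s'}$, we have $\omega(b_i,b)\ge\omega(s,b)$ and $\Theta(b_i,b,b_l)\le4\Theta(s,b,s')$. Applying Cauchy--Schwarz in each block gives
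\[
 N_j\le8Kn\sum_{s,s'\in\mathcal T}\mathsf M(s,s')\,e_se_{s'},\qquad
 \mathsf M(s,s')=\frac{\Theta(s,b,s')\,(ss')^{3/8+\alpha/2}}{\sqrt{\omega(s,b)\,\omega(s',b)}} .
\]
For $s\le s'$, inequality \eqref{eq:Theta} yields
\[
 \mathsf M(s,s')\le4\alpha\begin{cases}
 (s/s')^{1/8-\alpha/2}&\text{if }b\le s,\\
 (s/b)^{1/4+\alpha/2}\,(b/s')^{1/8-\alpha/2}&\text{if }s\le b\le s',\\
 (s/s')^{1/4+\alpha/2}&\text{if }s'\le b.
 \end{cases}
\]
Since $\alpha\le1/8$, in each case $\mathsf M(s,s')\le4\alpha(s/s')^{1/16}$. The symmetric matrix $\mathsf M$ thus has row sums at most $4\alpha\sum_{l\in\mathbb Z}2^{-|l|/16}\le200\alpha$. Hence
\[
 N_j\le1600K\alpha n\sum_se_s^2=\frac n2\sum_i\omega(b_i,b_j)E_{ij}^2 .
\]
Summing over $j$ and comparing with \eqref{eq:pos} shows that $V$ is convex on $\mathcal D$.
\end{proof}

\paragraph{The likelihood.}
Let $k\in[n^{1-\varepsilon},n/8]$. The matrices whose smallest eigenvalue is simple form an open set of full measure. On this set, let $u(A)$ be a corresponding unit eigenvector. Choose a smooth function $\psi$ with values in $[0,1]$, compactly supported in this set, with $\pi_0(\psi=1)\ge3/4$. For a parameter $N$, define
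\[
 g(A,z)=2+\psi(A)\cos\big(\sqrt{k/n}\;u(A)^Tz\big),\qquad
 f_N=\big(2+\cos(N\|A\|^2)\big)\,g .
\]
The sign of $u(A)$ plays no role, so $f_N$ is smooth. Also $1\le f_N\le9$ and $|\nabla_z\log f_N|^2\le k/n$. The number $S_1$ is the minimum of $\cR_{\Sigma^{-1}}(P,H)$ over projectors of rank $r$; see \cite[\S2.2]{ZCLSM}. Taking $P(A,z)=(A,0)$ gives $S_1\le3Kk/n$ for every $N$.

Call a measurable function $v:\R^d\to[1,9]$ an \emph{$F$-ridge} if it is constant along a subspace $F$ of dimension $n-k$. We claim that, for large $N$,
\begin{equation}\label{eq:claim}
 \|f_N-v\|_{L^2(\mu)}^2\ge c\qquad\text{for every $F$ and every $F$-ridge $v$.}
\end{equation}
This implies the theorem. Indeed, if $P$ has rank at most $r+k$, then $v=\E_\mu(f_N|\sigma(P))$ is an $F$-ridge for some $F\subset\Ker P$. The densities of $\nu$ and $\nu_P^*$ are then at $L^1$ distance at least $\|f_N-v\|_{L^2(\mu)}^2/72$, and Pinsker's inequality applies.

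\smallskip\noindent\emph{Step 1: if $F\subset\{0\}\times\R^n$, then $\|2g-v\|_{L^2(\mu)}^2\ge c$ for every $F$-ridge $v$.}
The integrand is bounded, so for large $n$ it suffices to prove this under $\tilde\mu$. Let $\Pi$ be the orthogonal projector of $\R^n$ with kernel $F$. By rotation invariance, $\E|\Pi u|^2=k/n$. So with probability at least $\frac12-o(1)$, the matrix $A$ satisfies \eqref{eq:good}, $\psi(A)=1$ and $|\Pi u|^2\le4k/n$.

For such $A$, the vector $w=u-\Pi u$ lies in $F$. It satisfies $u^Tw\ge\frac12$ and
\[
 w^TB^\alpha w\le2\min_ib_i^\alpha+4|\Pi u|^2\le(2C_1+16)\,k/n,
\]
where we used $\beta^\alpha=n^{-\varepsilon}\le k/n$. Given $A$ and $\Pi z$, the variable $\sqrt{k/n}\,u^Tz$ is therefore Gaussian with variance
\[
 \varsigma^2\ge\frac kn\cdot\frac{(u^Tw)^2}{w^TB^\alpha w}\ge c .
\]
Whatever its mean, its cosine has variance at least $\frac12(1-e^{-\varsigma^2})^2$. Since $v$ is a function of $(A,\Pi z)$, Step 1 follows.

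\smallskip\noindent\emph{Step 2: proof of \eqref{eq:claim}.}
Fix $n$ and $k$, let $N\to\infty$ along any sequence, and let $v_N$ be $F_N$-ridges. It suffices to find a subsequence along which $\liminf\|f_N-v_N\|_{L^2(\mu)}^2\ge c$. We may assume that $F_N\to F$ and that $v_N\to v$ weak-$*$ in $L^\infty(\R^d)$. The limit $v$ agrees almost everywhere with an $F$-ridge. By the Riemann--Lebesgue lemma, $f_N\to2g$ weak-$*$. If $F\subset\{0\}\times\R^n$, we conclude by Step 1 and the weak lower semicontinuity of the norm.

Otherwise, choose $w=(E,\zeta)\in F$ with $E\neq0$, and choose $w_N\in F_N$ tending to $w$. Let $\check f_N=f_N(\cdot+w_N/N)$. The translation by $w_N/N$ preserves $v_N$ and changes $\mu$ by $o(1)$ in total variation. Hence
\[
 \|\check f_N-f_N\|_{L^2(\mu)}\le2\|f_N-v_N\|_{L^2(\mu)}+o(1).
\]
On the other hand, $N\|A+E_N/N\|^2=N\|A\|^2+2\trace(AE)+o(1)$, where $E_N$ is the matrix component of $w_N$. The Riemann--Lebesgue lemma gives
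\[
 \|\check f_N-f_N\|_{L^2(\mu)}^2\longrightarrow\int g^2\big(1-\cos(2\trace(AE))\big)\dd\mu .
\]
Since $g\ge1$, this limit is at least $\frac12$ if $w$ was chosen large enough. Thus $\liminf\|f_N-v_N\|_{L^2(\mu)}^2\ge\frac18$, which completes the proof. \hfill$\square$

\end{document}
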